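\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{numberfirst}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}{\thmnumber{(#2)}\thmname{ #1}}
\theoremstyle{numberfirst}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\sc Radial layers for supercritical problems in the ball: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly on which spheres positive radial solutions of
$$-\Delta u+V(|x|)u=u^p\quad\text{in }B_1\subset\R^n$$
can form a single layer as $p\to\infty$, for $V\ge0$ and Neumann or Dirichlet boundary conditions. No minimality or nondegeneracy is assumed. It follows that, for $n\ge3$ and $p$ large, the Dirichlet problem has a radial solution if and only if the function $F$ of Grossi and Noris has a critical point. We also show that the Neumann problem always has solutions with any number of layers. If $V$ is smooth and does not oscillate near its zeros, it has at least $\big(\frac1\pi\int_0^1\sqrt V-o(1)\big)\sqrt p$ radial solutions.
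\end{abstract}

\section{Introduction}
This paper is about the radial solutions, for large $p$, of
\begin{equation}\label{P}
\left\{\begin{array}{ll}-\Delta u+V(|x|)u=u^p&\text{in }B_1,\\ u>0&\text{in }B_1,\end{array}\right.
\end{equation}
with either $\partial_\nu u=0$ or $u=0$ on $\partial B_1$. Throughout, $B_1\subset\R^n$ is the unit ball, $n\ge2$, and $V\in C([0,1])$ satisfies $V\ge0$, $V\not\equiv0$. Let $G(r,s)$ be the Green function of
$$\Lc u=-u''-\frac{n-1}ru'+V(r)u,\qquad u'(0)=0,$$
with the chosen boundary condition at $r=1$, and set
$$F(r)=\frac{|\partial B_1|\,r^{n-1}}{G(r,r)},\qquad \Gamma_{s}(r)=\frac{G(r,s)}{G(s,s)}.$$
Grossi and Noris \cite{GN} proved that each strict local minimum point $\bar r$ of $F$ generates radial solutions with
\begin{equation}\label{conv}
u_p\to\Gamma_{\bar r}\quad\text{in }H^1(B_1)\cap L^\infty(B_1)\quad\text{as }p\to\infty .
\end{equation}
For Dirichlet conditions, nondegenerate critical points had been treated by Grossi \cite{G2}. Our main result identifies all the radii for which \eqref{conv} occurs.

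\begin{teo}\label{main}
Consider \eqref{P} with Neumann or with Dirichlet boundary conditions, and let $\bar r\in(0,1)$. The following are equivalent.
\begin{itemize}
\item[(a)] There are radial solutions $u_p$, defined for all large $p$, which satisfy \eqref{conv}.
\item[(b)] There are radial solutions which satisfy \eqref{conv} along some sequence $p\to\infty$.
\item[(c)] $F'(\bar r)=0$, and every neighbourhood of $\bar r$ contains a point where $F'>0$.
\end{itemize}
Moreover, the maximum points $r_p$ of any solutions as in (b) satisfy
\begin{equation}\label{loc}
r_p\to\bar r,\qquad p\,F'(r_p)\to\frac{4(n-1)}{\bar r}F(\bar r).
\end{equation}
\end{teo}

Thus strict minima, strict maxima and inflection points of an increasing $F$ all generate solutions, however degenerate they are. Inflection points of a decreasing $F$ never do. When the degeneracy is finite, as it always is for analytic $V$, we can count the solutions.

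\begin{teo}\label{count}
Let $V$ be smooth near $\bar r\in(0,1)$ and let $F'$ have a zero of finite order at $\bar r$. If $\eps>0$ is small and $p\ge p(\eps)$, the number of radial solutions with $\|u-\Gamma_{\bar r}\|_\infty<\eps$ is exactly
\begin{itemize}
\item[] one, if $\bar r$ is a local minimum or maximum point of $F$;
\item[] two, if $F$ is increasing near $\bar r$;
\item[] zero, if $F$ is decreasing near $\bar r$.
\end{itemize}
For the Neumann problem with $\bar r=1$, the number is exactly one for every $V$.
\end{teo}

All these cases occur, because $F$ can be prescribed, up to a constant factor, on any compact subinterval of $(0,1)$ (Proposition \ref{prescribe}). In particular $F$ can be constant on an interval, contrary to Lemma 6.3 in the arXiv version of \cite{GN}. The interior points of that interval are local minimum points which violate (c), so the word ``strict'' above cannot be omitted.

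It is also shown in \cite{GN} that the Neumann problem always has a solution for large $p$. We prove that it has solutions with any number of layers. Let $N(p)\le\infty$ be the number of radial solutions of the Neumann problem.

\begin{teo}\label{layers}
For every $V$ and every $k\ge1$, the Neumann problem has, for $p$ large, two radial solutions $u_p^{\rm int}$ and $u_p^{\rm bd}$ with $k$ layers. Precisely, every sequence $p\to\infty$ has a subsequence along which each of them converges in $H^1(B_1)\cap L^\infty(B_1)$ to a function
$$U=\sum_{i=1}^kc_iG(\cdot,s_i),\qquad c_i>0,\quad 0<s_1<\dots<s_k\le1,$$
with $U(s_i)=1$ and $U<1$ elsewhere. Here $s_k<1$ for $u_p^{\rm int}$ and $s_k=1$ for $u_p^{\rm bd}$. In particular $N(p)\to\infty$.
\end{teo}

\begin{teo}\label{weyl}
Let $V(|x|)$ be smooth in $\overline{B_1}$. Assume that $V$ is monotone in a left neighbourhood and in a right neighbourhood of each of its zeros, as happens if $V$ is positive, analytic or piecewise monotone. Then
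$$\liminf_{p\to\infty}\frac{N(p)}{\sqrt p}\ge\frac1\pi\int_0^1\sqrt{V(r)}\,dr .$$
\end{teo}

We do not know whether the monotonicity assumption is needed here, and we prove no upper bound for $N(p)$.

Instead of the constrained minimization of \cite{GN} we use shooting. As $p\to\infty$, the solution of the Cauchy problem tends to a solution of $\Lc U=0$ which bounces elastically at the height $U=1$. The reflection law appears already in \cite{GN,BGNT}, and the description of a layer by $-z''=e^z$ and its linearization comes from \cite{G1,G2}. The new point in Theorem \ref{main} is that the shooting function has a definite sign whenever the peak lies exactly at a critical point of $F$. We read this sign from an energy identity of the kind that Catrina \cite{C} used for nonexistence.

For Dirichlet conditions, Catrina proved that there is no radial solution if $r^{-4(n-1)/(p+3)}F(r)$ is monotone and nonconstant. This shows that the known sufficient conditions are almost necessary. Theorem \ref{main} closes the remaining gap.

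\begin{teo}\label{dir}
Let $n\ge3$ and consider the Dirichlet problem. There is $p_0=p_0(n,V)$ such that, for $p\ge p_0$, a radial solution exists if and only if $F$ has a critical point in $(0,1)$. In that case there are at least two.
\end{teo}

The ``only if'' part is a consequence of Catrina's theorem; we include its short proof.

Let us recall some other work on \eqref{P}. Subcritical exponents are handled by minimization, and for the critical one we refer to \cite{BN,AM}. Supercritical Neumann problems in the ball were considered by Lin and Ni \cite{LN}. Monotone solutions were found in \cite{ST,BNW} under monotonicity assumptions on the coefficients, and three solutions in an annulus, for large $p$, in \cite{BS}.

The results closest to Theorems \ref{count}--\ref{weyl} concern constant potentials. For $V\equiv1$ and $n\ge3$, Bonheure, Grossi, Noris and Terracini \cite{BGNT} proved uniqueness results for monotone and one-layer solutions, and glued these into $k$-layer solutions. For constant $V$, the bound in Theorem \ref{weyl} follows from the bifurcation analysis of Bonheure, Grumiau and Troestler \cite{BGT}. It also follows from the work of Boscaggin, Colasuonno and Noris \cite{BCN}, who count turns around the constant solution. We too count turns, but we first have to construct a substitute for the constant solution.

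Section \ref{s2} sets up the shooting and the limit problem, and Section \ref{s3} proves convergence. Section \ref{s4} treats $\bar r\in(0,1)$ and Theorem \ref{dir}. Section \ref{s5} treats $\bar r=1$ and Theorem \ref{layers}, and Section \ref{s6} proves Theorem \ref{weyl}. The Appendix contains two examples. The second shows that no threshold for $p$ independent of $V$ is possible.

\section{Shooting setting and notations}\label{s2}
We extend $V$ by $V(r)=V(1)$ for $r>1$. The letters $c,C$ denote positive constants independent of $p$. Let $\xi$ solve $\Lc\xi=0$, $\xi(0)=1$, $\xi'(0)=0$. Then $0\le\xi'\le Cr$ on $[0,1]$ and $\xi'(1)>0$. Put
$$\zeta(r)=\xi(r)\Big(c_0+\int_r^1\frac{dt}{t^{n-1}\xi(t)^2}\Big),\qquad H=\xi\zeta,$$
with $c_0=1/(\xi(1)\xi'(1))$ in the Neumann case and $c_0=0$ in the Dirichlet case. The function $\zeta$ solves $\Lc\zeta=0$, satisfies the boundary condition and is nonincreasing on $(0,1]$. Also $\xi'\zeta-\xi\zeta'=r^{1-n}$. Hence, as in \cite{C,GN},
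$$G(r,s)=s^{n-1}\xi(\min\{r,s\})\,\zeta(\max\{r,s\}),$$
and
\begin{equation}\label{H}
F=\frac{|\partial B_1|}H,\qquad H'=2\xi'\zeta-r^{1-n}.
\end{equation}
Note that $H\in C^2((0,1])$ and that $r^{n-1}H'\to-1$ as $r\to0$. The function $r^{n-2}H$ is bounded if $n\ge3$, and is $O(1+|\log r|)$ if $n=2$.

For $a\ge0$ let $u_{p,a}$ solve
\begin{equation}\label{ivp}
\Lc u=u_+^p,\qquad u(0)=a,\quad u'(0)=0.
\end{equation}
The quantity $E=u'^2+u^2+\frac2{p+1}u_+^{p+1}$ satisfies $E'\le CE$. So $u_{p,a}$ is global, it is $C^1$ in $a$, and
\begin{equation}\label{apriori}
|u|+|u'|+u_+^{p+1}/p\le C(R)\quad\text{on }[0,R],\quad\text{if }a\le1.
\end{equation}
If $a>0$ and $u=u_{p,a}$ satisfies the boundary condition, then $u=\int_0^1G(\cdot,s)u_+^p(s)\,ds$ is positive in $B_1$ and solves \eqref{P}. We shall also use
\begin{equation}\label{e}
e=u'^2+\frac2{p+1}u_+^{p+1},\qquad e'=2Vuu'-\frac{2(n-1)}ru'^2 .
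\end{equation}
The next lemma is a form of the energy balance of \cite{C}.

\begin{lemma}\label{identity}
Let $a>0$, $u=u_{p,a}$ and
$$g_p=(p+3)H'+\frac{4(n-1)}rH,\qquad \Phi_p(a)=\int_0^1r^{2n-2}g_p\,u_+^{p+1}\,dr-2H(1)u_+^{p+1}(1).$$
Then $u$ satisfies the boundary condition if and only if $\Phi_p(a)=0$.
\end{lemma}
\begin{proof}
The functions $W_1=r^{n-1}(\xi'u-\xi u')$ and $W_2=r^{n-1}(\zeta u'-\zeta'u)$ satisfy $W_1'=r^{n-1}\xi u_+^p$ and $W_2'=-r^{n-1}\zeta u_+^p$. Therefore
$$(W_1W_2)'=r^{2n-2}u_+^p\,(2Hu'-H'u).$$
Since $W_1(0)=0$ and $W_2$ is bounded, an integration by parts gives $\Phi_p(a)=-(p+1)W_1(1)W_2(1)$. Now $W_1(1)>0$, and $W_2(1)=0$ is the boundary condition.
\end{proof}

We now define the limit problem. For $a\in(0,1)$ let $U_a=a\xi$ up to the first radius $s_1(a)$ at which this function equals $1$. There we reverse the sign of the derivative, and we continue to solve $\Lc U=0$ up to the next radius $s_2(a)$ at which $U=1$, and so on. If there is no $k$-th impact we set $s_k(a)=\infty$.

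By the maximum principle, $0<U_a<1$ between two impacts. The speeds $\kappa_k=U_a'(s_k^-)$ are positive. Indeed $r^{n-1}U_a'$ is nondecreasing just before $s_k$, so $\kappa_k=0$ would force $U_a\ge1$ there. By this transversality each $s_k:(0,1)\to(0,\infty]$ is continuous, and $\kappa_k$ is continuous where $s_k<\infty$.

\section{Convergence of the shooting solutions}\label{s3}
Set $\Pi_\kappa(t)=\frac{\kappa^2}2\cosh^{-2}(\kappa t/2)$.

\begin{lemma}\label{bounce}
Let $p\to\infty$, $a_p\to a\in(0,1)$, $u_p=u_{p,a_p}$, and let $s_k(a)<R<s_{k+1}(a)$. Then $u_p\to U_a$ uniformly on $[0,R]$, in $H^1(B_R)$, and locally in $C^1$ away from $s_1,\dots,s_k$. There is $d>0$ such that, for $p$ large and $i\le k$, $u_p$ has exactly one critical point $s_{i,p}$ in $[s_i-d,s_i+d]$. It is a nondegenerate maximum point, $s_{i,p}\to s_i$, and
\begin{gather}
(u_p)_+^{p-1}(r)\le Cp\sum_{i\le k}e^{-cp|r-s_{i,p}|}\quad\text{on }[0,R],\label{decay}\\
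\frac1p\,u_p^{p-1}\Big(s_{i,p}+\frac tp\Big)\to\Pi_{\kappa_i}(t)\quad\text{locally uniformly in }t\in\R.\label{profile}
\end{gather}
\end{lemma}
\begin{proof}
On a compact interval without impacts we have $\max U_a<1$. There, convergence of the Cauchy data at the left end implies $C^1$ convergence, and $(u_p)_+^{p-1}$ is exponentially small. So it suffices to cross one impact $s$, of speed $\kappa$, assuming local $C^1$ convergence on its left.

Let $e_p$ be given by \eqref{e}. By \eqref{apriori}, $u_p$ and $e_p$ are uniformly Lipschitz near $s$. Hence $u_p(s)\to1$ and $e_p(s)\to\kappa^2$. Fix $d$ so small that $U_a'>3\kappa/4$ on $[s-d,s)$ and that, for $p$ large, $u_p\ge1/2$ and $e_p\ge\kappa^2/2$ on $[s-d,s+d]$.

At a point of this interval where $|u_p'|\le\kappa/2$ we have $u_p^{p+1}\ge p\kappa^2/8$, and so $u_p''\le-cp$. Thus $u_p'$ can cross the band $[-\kappa/2,\kappa/2]$ only once, downwards, and within a length $O(1/p)$. It does not enter the band before $s-o(1)$, by the convergence on the left. It does enter before $s+o(1)$. Otherwise, along a subsequence, $u_p(s+\eta)\ge1+\kappa\eta/2-o(1)$ for some $\eta>0$, against \eqref{apriori}.

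This gives the critical point $\sigma_p\to s$. At distance more than $C/p$ from $\sigma_p$, the function $\log u_p$ decreases away from $\sigma_p$ with slope at least $c$. With \eqref{apriori}, this proves \eqref{decay} near $s$. Consequently $u_p''$ is locally bounded on $(s,s+d]$. Every limit $U$ solves $\Lc U=0$ there, with $U(s)=1$ and, by the convergence of $e_p(s)$, $U'(s^+)=-\kappa$. So $U=U_a$. Convergence in $H^1$ follows because $u_p'$ is bounded.

Finally, $e_p(\sigma_p)\to\kappa^2$ gives $u_p^{p-1}(\sigma_p)/p\to\kappa^2/2$. The function
$$z_p(t)=(p-1)\log\frac{u_p(\sigma_p+t/p)}{u_p(\sigma_p)}$$
satisfies $z_p(0)=z_p'(0)=0$ and $z_p''=-(\kappa^2/2+o(1))e^{z_p}+O(1/p)$. Hence $z_p\to-2\log\cosh(\kappa t/2)$, which is \eqref{profile}.
\end{proof}

The number $d$ can be chosen locally independent of $a$, and the sequence $a_p$ is arbitrary. Hence, if $s_k$ is finite on a compact interval $A\subset(0,1)$, then for $p$ large $s_{k,p}(a)$ is defined for all $a\in A$. It is $C^1$ by the implicit function theorem, and $s_{k,p}\to s_k$ uniformly on $A$. From now on we write $\sigma_p=s_{1,p}$.

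\begin{lemma}\label{deriv}
In Lemma \ref{bounce} let $k=1$, and let $\psi_p=\partial_au_{p,a}$ at $a=a_p$. Then $|\psi_p(r)|\le C(1+p(r-\sigma_p)_+)$ on $[0,R]$, and
$$\psi_p(\sigma_p+t/p)\to-\xi(s_1)\tanh(\kappa_1t/2)\quad\text{in }C^1_{\rm loc}(\R).$$
Consequently, for $p$ large, $\sigma_p(a)$ is strictly decreasing on any fixed compact interval on which $s_1$ is finite.
\end{lemma}
\begin{proof}
Variation of constants gives
\begin{equation}\label{volterra}
\psi_p(r)=\xi(r)-p\int_0^rK(r,x)\,(u_p)_+^{p-1}(x)\,\psi_p(x)\,dx,
\end{equation}
where $K(r,x)=x^{n-1}\xi(r)\xi(x)\int_x^rt^{1-n}\xi^{-2}dt$, so that $0\le K\le C(r-x)$. Let $\omega(r)=1+p(r-\sigma_p)_+$. Since $p(r-x)\le(1+p|x-\sigma_p|)\,\omega(r)$, we get
$$\frac{|\psi_p(r)|}{\omega(r)}\le C+C\int_0^r(1+p|x-\sigma_p|)^2(u_p)_+^{p-1}\,\frac{|\psi_p|}{\omega}\,dx .$$
The bound on $\psi_p$ follows from \eqref{decay} and Gronwall's lemma.

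Along subsequences, the rescaled functions then converge in $C^1_{\rm loc}$ to a solution of $\Psi''+\Pi_{\kappa}\Psi=0$, where $\kappa=\kappa_1$. By \eqref{volterra} and \eqref{decay}, $|\Psi(t)-\xi(s_1)|\le Ce^{ct}$ for $t\le0$. The solutions of this equation are spanned by $\tanh\frac{\kappa t}2$ and $1-\frac{\kappa t}2\tanh\frac{\kappa t}2$, and this identifies $\Psi$. In particular $\psi_p'(\sigma_p)<0$, so $d\sigma_p/da=-\psi_p'(\sigma_p)/u_p''(\sigma_p)<0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{count} when $\bar r\in(0,1)$}\label{s4}
Suppose that $F'(\bar r)=0$. By \eqref{H} we have $\xi'/\xi=-\zeta'/\zeta>0$ at $\bar r$. So $\bar a=1/\xi(\bar r)$ lies in $(0,1)$, $s_1(\bar a)=\bar r$, $U_{\bar a}=\Gamma_{\bar r}$ on $[0,1]$, and $s_2(\bar a)>1$. Fix a compact interval $A$, with $\bar a$ in its interior, on which $s_1<1<s_2$. Since $a=1/\xi(s_1(a))$, the set $s_1(A)$ is a neighbourhood of $\bar r$.

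\begin{lemma}\label{expansion}
Let $M_p(a)=\int_0^1r^{2n-2}(u_{p,a})_+^{p+1}dr$. Uniformly for $a\in A$ we have $c\le M_p(a)\le C$ and
$$\Phi_p(a)=M_p(a)\big(g_p(\sigma_p(a))+o(1)\big).$$
\end{lemma}
\begin{proof}
It is enough to argue along a sequence $a_p\to a\in A$. Let $s=s_1(a)$ and $\kappa=\kappa_1(a)$. We have $r^{2n-2}|g_p|\le Cp$. So, by \eqref{decay}, the boundary term and the integrals over $|r-s|>d$ are exponentially small. For $|r-s|\le d$ put $r=\sigma_p+t/p$. Then
$$g_p(r)-g_p(\sigma_p)\to H''(s)\,t,\qquad |g_p(r)-g_p(\sigma_p)|\le C|t|.$$
By \eqref{decay}, \eqref{profile} and dominated convergence, $M_p\to s^{2n-2}\int_\R\Pi_\kappa$ and
$$\Phi_p(a_p)-M_p\,g_p(\sigma_p)\to s^{2n-2}H''(s)\int_\R t\,\Pi_\kappa(t)\,dt.$$
The last integral vanishes because $\Pi_\kappa$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b).

\emph{(c) implies (a).} Take $x_j\to\bar r$ in the interior of $s_1(A)$ with $F'(x_j)>0$, that is, $H'(x_j)<0$. For fixed $j$,
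$$g_p(\bar r)=\frac{4(n-1)}{\bar r}H(\bar r)>0\ \text{ for all }p,\qquad g_p(x_j)\to-\infty .$$
For $p$ large, $\sigma_p$ takes the values $\bar r$ and $x_j$ on $A$. By Lemma \ref{expansion}, $\Phi_p$ has opposite signs at the two corresponding values of $a$. Since $\sigma_p$ is monotone, there is $p_j$ such that
\begin{equation}\label{between}
\text{for $p\ge p_j$, $\Phi_p$ has a zero $a\in A$ with $\sigma_p(a)$ strictly between $\bar r$ and $x_j$.}
\end{equation}
We may assume that $p_j$ increases to $\infty$. Let $a_p$ be this zero for $p_j\le p<p_{j+1}$. Then $s_1(a_p)\to\bar r$, so $a_p\to\bar a$. Lemmas \ref{identity} and \ref{bounce} give (a).

\emph{(b) implies (c) and \eqref{loc}.} The integrals $\int_{B_1}u_p^{p+1}=\int_{B_1}(|\nabla u_p|^2+Vu_p^2)$ are bounded. By \eqref{conv} and \eqref{e}, $e_p\to(\Gamma_{\bar r}')^2$ in $L^1_{\rm loc}(0,1)$, and $e_p'$ also converges in $L^1_{\rm loc}(0,1)$. Hence $(\Gamma_{\bar r}')^2$ has no jump at $\bar r$, that is, $(\xi'/\xi)^2=(\zeta'/\zeta)^2$ there. Since $\xi'/\xi\ne\zeta'/\zeta$, we get $H'(\bar r)=0$.

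Now $u_p(0)\to\bar a$, so $r_p=\sigma_p(u_p(0))\to\bar r$, and Lemma \ref{expansion} gives $g_p(r_p)\to0$. As $F'/F=-H'/H$, this is \eqref{loc}. In particular $F'(r_p)>0$ for $p$ large, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{count} when $\bar r\in(0,1)$]
Write $H'(r)=-\alpha(r-\bar r)^m+\cdots$ with $\alpha\ne0$, $m\ge1$. Shrink $A$ so that $\bar r$ is the only zero of $H'$ in $s_1(A)$. By Lemma \ref{expansion}, any zeros $a_p\in A$ of $\Phi_p$ tend to $\bar a$, so the corresponding solutions satisfy \eqref{conv}. It therefore suffices to count these zeros.

For such zeros, \eqref{loc} gives $\alpha(\sigma_p-\bar r)^m>0$ and $|\sigma_p-\bar r|\asymp p^{-1/m}$. Hence $\gamma_p=H''(\sigma_p)$ has the sign of $\bar r-\sigma_p$, and $|\gamma_p|\asymp p^{-1+1/m}$. Since $g_p'=(p+3)H''+O(1)$ near $\bar r$, the functions
$$D_p(t)=\frac{g_p(\sigma_p+t/p)-g_p(\sigma_p)}{\gamma_p}$$
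converge to $t$. They are bounded by $C(1+|t|)^m$ while $\sigma_p+t/p$ stays in a small fixed neighbourhood of $\bar r$.

Divide the equation $\Phi_p(a_p)=0$ by $\gamma_p$ and argue as in Lemma \ref{expansion}. This gives $g_p(\sigma_p)/\gamma_p\to0$. Next differentiate the definition of $\Phi_p$ in $a$. By Lemma \ref{deriv} and dominated convergence,
$$\frac{\Phi_p'(a_p)}{(p+1)\gamma_p}\to-\bar r^{\,2n-2}\xi(\bar r)\int_\R t\tanh\frac{\kappa t}2\;\Pi_\kappa(t)\,dt<0,\qquad\kappa=\kappa_1(\bar a).$$
So, for $p$ large, $\Phi_p'$ has the sign of $\sigma_p-\bar r$ at every zero in $A$. Therefore each of the intervals $\{a\in A:\sigma_p(a)>\bar r\}$ and $\{a\in A:\sigma_p(a)<\bar r\}$ contains at most one zero. By \eqref{loc} and \eqref{between}, it contains one exactly when $F'>0$ on the corresponding side of $\bar r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dir}]
By \eqref{H}, $r^{n-1}H'$ tends to $-1$ at both ends of $(0,1)$. If $F$ has no critical point, then $r^{n-1}H'\le-c$. Since $r^{n-2}H\le C$, we have $g_p<0$ on $(0,1)$ for $p$ large, and so $\Phi_p(a)<0$ for all $a>0$.

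Otherwise let $r_-\le r_+$ be the smallest and the largest critical point. Then $F'>0$ on $(0,r_-)$ and on $(r_+,1)$. By \eqref{between}, for $p$ large there are a solution with maximum point below $r_-$ and a solution with maximum point above $r_+$.
\end{proof}

\section{The case $\bar r=1$ and solutions with several layers}\label{s5}
In this section and the next the boundary condition is Neumann's.

\begin{proof}[Proof of Theorem \ref{count} when $\bar r=1$]
Let $A$ be a small compact neighbourhood of $\bar a=1/\xi(1)$, and note that $s_1(\bar a)=1$. By Lemma \ref{bounce}, for $a\in A$ and $p$ large, $u_{p,a}'(1)=0$ is equivalent to $\sigma_p(a)=1$. The function $\sigma_p$ is strictly decreasing and tends uniformly to the strictly decreasing function $s_1$. So this equation has exactly one root, and the root tends to $\bar a$.
\end{proof}

\begin{lemma}\label{many}
Let $r_0=\inf\{r:V(r)>0\}<1$. For every $k$, $s_k(a)\to r_0$ as $a\to1$.
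\end{lemma}
\begin{proof}
For $k=1$ this holds because $\xi=1$ on $[0,r_0]$ and $\xi>1$ beyond. Assume it for $k$. On $[0,s_k]$ the function $|U_a'|$ is Lipschitz and $|U_a'|'\le V$, so $\kappa_k\le\int_0^{s_k}V\to0$. For $s_k<r\le\min\{s_{k+1},1\}$ we have
$$r^{n-1}U_a'(r^-)=-s_k^{n-1}\kappa_k+\int_{s_k}^rt^{n-1}VU_a\,dt.$$
For $a$ near $1$ this gives first $U_a\ge1-\kappa_k\ge1/2$, and then
$$U_a(r)\ge1-\kappa_k+\frac12\int_{s_k}^rx^{1-n}\int_{s_k}^xt^{n-1}V\,dt\,dx .$$
For fixed $r\in(r_0,1]$, the right-hand side has a limit larger than $1$ as $a\to1$. Since $U_a\le1$, we must have $s_{k+1}<r$ for $a$ near $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layers}]
We have $s_1(a)>2$ for small $a$. By Lemma \ref{many} there is $a_+<1$ with $s_{k+1}(a_+)<1$.

Let $a_-$ be the largest $a<a_+$ with $s_k(a)=2$. Then $s_k$ is finite on $[a_-,a_+]$, and $s_{k,p}\to s_k$ uniformly there. So $s_{k,p}(a_p)=1$ for some $a_p\in[a_-,a_+]$, and we set $u_p^{\rm bd}=u_{p,a_p}$. Every limit point $a$ of $a_p$ has $s_k(a)=1$.

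Next let $a_0$ be the largest $a<a_+$ with $s_k(a)=1$, and $a_1$ the smallest $a>a_0$ with $s_{k+1}(a)=1$. On $(a_0,a_1)$ we have $s_k<1<s_{k+1}$. Moreover $U_a'(1)$ tends to $-\kappa_k(a_0)<0$ at the left end and to $\kappa_{k+1}(a_1)>0$ at the right end. By Lemma \ref{bounce}, $u_{p,a}'(1)\to U_a'(1)$ locally uniformly on $(a_0,a_1)$. So $u'_{p,a_p}(1)=0$ for some $a_p$ in a fixed compact subinterval, and this defines $u_p^{\rm int}$. Every limit point $a$ of $a_p$ has $U_a'(1)=0$.

In both cases Lemma \ref{bounce} gives convergence to $U_a$ along subsequences. This function has the stated form, with $c_i=2\kappa_i$ if $s_i<1$ and $c_k=\kappa_k$ if $s_k=1$. Different families have no common limit point, so $N(p)\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{weyl}}\label{s6}
The following proposition provides the substitute for the constant solution.

\begin{prop}\label{calm}
Under the assumptions of Theorem \ref{weyl}, for $p$ large there is $a_*=a_*(p)>0$ such that $u_*=u_{p,a_*}$ is positive on $[0,1]$ and has the following property. Let
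$$\Sigma=\{(u_*(1),\,t\,u_*'(1)):0\le t\le1\},$$
and let $K\subset\{r\in(0,1]:V(r)>0\}$ be compact. Then $u_+^{p-1}=V+o(1)$ on $K$, uniformly over the solutions of $\Lc u=u_+^p$ in $(0,1]$ with $(u(1),u'(1))\in\Sigma$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{weyl}]
Let $K$ as above be a finite union of intervals, and write $u_a=u_{p,a}$. Let $a_1\in(0,a_*]$ be the smallest $a\ge0$ with $(u_a(1),u_a'(1))\in\Sigma$. For $0\le a<a_1$, the difference $D=u_*-u_a$ is a nontrivial solution of
$$\Lc D=QD,\qquad Q=p\int_0^1\big(tu_*+(1-t)u_a\big)_+^{p-1}dt.$$
If $a$ is close enough to $a_1$, Proposition \ref{calm} gives $Q\ge(1-o(1))\,pV$ on $K$. The function $Y=r^{(n-1)/2}D$ solves $Y''+(Q+O(1))Y=0$ on $K$. By Sturm comparison with constant coefficients on short subintervals, $D$ has at least
$$M=(1-o(1))\frac{\sqrt p}\pi\int_K\sqrt V$$
zeros, where we take $M$ to be an integer.

Let $\theta(r,a)$ be the continuous argument of $(D,-D')$ with $\theta(0,a)=0$. At the zeros of $D$ we have $\partial_r\theta=1$. Hence $\theta(1,a)\ge(M-\frac12)\pi$ for $a$ close to $a_1$. On the other hand $|\theta(1,0)|<\pi/2$, because $u_*>0$.

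For $t\in[0,1]$ and $a\in[0,a_1)$, the vector $\big(u_*(1)-u_a(1),\,u_a'(1)-tu_*'(1)\big)$ is nonzero. Let $\Theta(t,a)$ be its continuous argument with $\Theta(1,a)=\theta(1,a)$. Then $\Theta(0,0)=0$. As $t$ varies the vector describes a segment, so $|\Theta(0,a)-\Theta(1,a)|<\pi$. Therefore $\Theta(0,\cdot)$ takes each of the values $\pi,2\pi,\dots,(M-2)\pi$. At each of them $u_a'(1)=0$, so $N(p)\ge M-2$. We conclude by letting $K$ exhaust $\{V>0\}\cap(0,1]$.
\end{proof}

We prove Proposition \ref{calm} by the classical method of adiabatic invariants \cite{A}, with a separate estimate across the zeros of $V$.

\begin{proof}[Proof of Proposition \ref{calm}]
Put $\lambda=p-1$ and $\Lambda=\lambda V$. Where $u>0$, the function $w=\lambda\log u$ solves
\begin{equation}\label{w}
w''+bw'=\Lambda-\lambda e^w,\qquad b=\frac{n-1}r+\frac{w'}\lambda .
\end{equation}
We follow solutions forwards from $0$ to $1$, or backwards from $1$ to $\min K$, as long as $|w'|\le\lambda$. The estimates will give $|w'|\le C\sqrt\lambda$, so this restriction is never reached and $u$ stays positive. When going backwards we replace $r$ by $-r$, which changes the sign of $b$. In both cases the independent variable then increases, and $b\ge-C$.

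\emph{Step 1: action and angle.} Where $V>0$ set
$$v=w-\log V,\quad q=\frac{v'}{\sqrt\Lambda},\quad P(v)=e^v-1-v,\quad\rho^2=q^2+2P(v).$$
Then $q'=-\sqrt\Lambda\,P'(v)-h$ and $\rho\rho'=-qh$, where
\begin{equation}\label{h}
h=\Big(b+\frac{V'}{2V}\Big)q+\frac f{\sqrt\Lambda},\qquad f=(\log V)''+b\,(\log V)'.
\end{equation}
The map $v\mapsto y=\operatorname{sgn}(v)\sqrt{2P(v)}$ is a diffeomorphism of $\R$. Let $\tau(y)=dv/dy=y/(e^v-1)$. We have $0<\tau\le C(1+|y|)$, and $\tau\ge c(1+|y|)$ for $y\le0$. Moreover $y\tau'/\tau=1-e^v\tau^2$ is bounded. Writing $y=\rho\cos\phi$ and $q=-\rho\sin\phi$, we find
$$\rho'=h\sin\phi,\qquad\phi'=\frac{\sqrt\Lambda}{\tau(y)}+\frac h\rho\cos\phi.$$
Define
$$T(\rho)=\int_0^{2\pi}\tau(\rho\cos\phi)\,d\phi,\qquad S(\rho)=\int_0^{2\pi}\tau(\rho\cos\phi)\sin^2\phi\,d\phi.$$
Both are comparable to $1+\rho$. The area of $\{q^2+2P(v)\le\rho^2\}$ equals both $\rho^2S(\rho)$ and $\int_0^\rho xT(x)\,dx$, so $(\rho^2S)_\rho=\rho T$. Hence the action
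$$I=\sqrt\Lambda\,\rho^2S(\rho)\asymp\sqrt\Lambda\,\rho^2(1+\rho)$$
satisfies
$$(\log I)'=\frac{V'}{2V}\Big(1-\frac TS\sin^2\phi\Big)-\frac TS\Big(b\sin^2\phi-\frac{f\sin\phi}{\rho\sqrt\Lambda}\Big).$$
We remove the first term by means of
$$\chi(\rho,\phi)=\int_0^\phi\Big(1-\frac TS\sin^2x\Big)\tau(\rho\cos x)\,dx,\qquad\mu=\frac{V'}{2V\sqrt\Lambda}.$$
The function $\chi$ is $2\pi$-periodic in $\phi$, and $|\chi|+|\chi_\phi|+|\rho\chi_\rho|\le C(1+\rho)$. We obtain
\begin{equation}\label{adiab}
\begin{split}
(\log I-\mu\chi)'={}&-\frac TS\Big(b\sin^2\phi-\frac{f\sin\phi}{\rho\sqrt\Lambda}\Big)-\mu'\chi\\
&-\frac{\mu h}\rho\big(\chi_\phi\cos\phi+\rho\chi_\rho\sin\phi\big).
\end{split}
\end{equation}

By the monotonicity assumption, the zero set of $V$ in $[0,1]$ has a finite number $\nu$ of components. Put $\delta=10^{-3}/(\nu+1)$. We say that a solution has \emph{level} $\beta$ at a point if $I\le\lambda^\beta$ there. All levels below lie in $[0.4,0.45]$.

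\emph{Step 2: away from the zeros.} On a fixed compact interval where $V>0$, the function $f$ is bounded. This is true also at the origin, since $V'(0)=0$. So \eqref{h} gives $\rho'\le C\rho+C\lambda^{-1/2}$. Here $I\asymp\sqrt\lambda\,\rho^2$ as long as $\rho\le1$. Hence a solution which starts with level $\beta$ has level $\beta+\delta$ on the whole interval.

\emph{Step 3: near the zeros.} Let $Z$ be a component of the zero set. Let $J$ be a small compact neighbourhood of $Z$ in $[0,1]$, with $V$ monotone on each side of $Z$ in $J$. If $Z$ is a zero of finite order, let $m$ be this order. Otherwise all derivatives of $V$ vanish on $Z$, and we fix an integer $m\ge1/\delta$. With $\ell=V^{1/m}$ we have on $J\setminus Z$
\begin{equation}\label{scale}
|V'|\le CV/\ell,\qquad|V''|\le CV/\ell^2,\qquad|b|\le C/\ell .
\end{equation}
For finite order this holds because $\ell\asymp\operatorname{dist}(r,Z)$. In the other case $\ell\le\operatorname{dist}(r,Z)$ if $J$ is small, which gives the bound on $b$. On the interval of length $\ell=\ell(r)$ going from $r$ towards $Z$ we have $0\le V\le V(r)$. So the first two bounds follow from the interpolation inequality $\ell^i\sup|V^{(i)}|\le C(\sup|V|+\ell^m\sup|V^{(m)}|)$ on that interval.

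Define $V_\beta$ by $\lambda^2V_\beta^{2+3/m}=\lambda^{\beta+6\delta}$. Then $V_\beta\to0$ and $V_\beta\ge1/\lambda$. By the choice of $m$,
\begin{equation}\label{length}
|J\cap\{V\le V_\beta\}|\le C\lambda^\delta V_\beta^{1/m},\qquad\int_{J\cap\{V\ge V_\beta\}}\frac{dr}\ell\le C\lambda^\delta .
\end{equation}
On $J\cap\{V\ge V_\beta\}$ we have $\Lambda^2\ell^3\ge\lambda^{\beta+6\delta}$ and $\ell\ge\lambda^{-1/3}$. Hence
$$\eps:=\frac1{\ell\sqrt\Lambda}\le\lambda^{-1/60}.$$
Suppose in addition that $\lambda^\beta\le I\le\lambda^{\beta+\delta}$. Then
$$(\eps\rho)^3\le\frac{CI}{\Lambda^2\ell^3}\le C\lambda^{-5\delta},\qquad\Big(\frac\eps\rho\Big)^2\le\eps^2+\frac{C\eps}{\ell I}\le C\lambda^{-1/30},$$
so $\eps(\rho+1/\rho)\le\lambda^{-\delta}$. By \eqref{scale},
$$|\mu|\le C\eps,\qquad|\mu'|+\frac{|f|}{\sqrt\Lambda}\le\frac{C\eps}\ell,\qquad\frac{|h|}\rho\le\frac C\ell .$$
Therefore $|\mu\chi|\le C$, and the right-hand side of \eqref{adiab} is at most $C+C\lambda^{-\delta}/\ell$. By \eqref{length}, $\log I$ increases by at most $C$ on any interval where these conditions hold. In particular $I$ cannot climb from $\lambda^\beta$ to $\lambda^{\beta+\delta}$. We conclude that a solution which starts with level $\beta$ keeps $I\le C\lambda^\beta$ as long as it moves in $J\cap\{V\ge V_\beta\}$.

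\emph{Step 4: across the zeros.} Let $\Lambda_0=\lambda V_\beta$ and $L=\lambda^\delta\sqrt{\Lambda_0}\,V_\beta^{1/m}$. Then $L\ge1$ and $\sqrt{\Lambda_0}\,L^3=\lambda^{\beta+9\delta}$. On the interval $J\cap\{V\le V_\beta\}$ we use
$$\tilde\rho^{\,2}=w'^2/\Lambda_0+2P(w-\log V_\beta).$$
Where $V=V_\beta$ we have $|\tilde\rho-\rho|\le C\eps$. So a solution which enters this interval with $I\le C\lambda^\beta$ enters with $\tilde\rho\le CL$. By \eqref{w},
$$\tilde\rho\tilde\rho'=\frac{w'}{\Lambda_0}(\Lambda-\Lambda_0-bw'),\qquad\text{hence}\qquad\tilde\rho'\le\sqrt{\Lambda_0}+C\tilde\rho .$$
By \eqref{length}, the bound $\tilde\rho\le CL$ persists, with a larger $C$, up to the exit.

After the exit $V$ is nondecreasing, so \eqref{h} gives $\rho'\le C\rho+C\eps/\ell$. By \eqref{length} again, $\rho\le CL$. Until $V$ reaches $V_{\beta+16\delta}$ we have $\sqrt{\Lambda/\Lambda_0}\le\lambda^{4\delta}$, and so $I\le C\lambda^{\beta+13\delta}$. From there on Step 3 applies with $\beta+16\delta$ in place of $\beta$. Thus a solution which enters $J$ with level $\beta$ leaves it with level $\beta+17\delta$.

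\emph{Step 5: conclusion.} Start with $\beta=0.4$. If $V(0)>0$, take $a_*=V(0)^{1/\lambda}$, so that $\rho(0)=0$. If $V(0)=0$, take $a_*=V_\beta^{1/\lambda}$, so that $\tilde\rho(0)=0$, and begin with Step 4. Steps 2--4 carry $u_*$ up to $r=1$.

Now replace the Cauchy data at $r=1$ by any point of $\Sigma$. If $V(1)>0$, this increases $\rho$ by at most $C\lambda^{-1/2}$. If $V(1)=0$, it does not increase $\tilde\rho$. So the same steps carry the new solution back to $\min K$. The level has increased in total by at most $(36\nu+4)\delta<0.04$.

Along the way $|w'|\le C\sqrt{\Lambda_0}\,L$ on the intervals where $\tilde\rho$ is used, and $|w'|\le C(\Lambda I)^{1/3}+C\lambda^{1/3}$ elsewhere. Both bounds are $O(\sqrt\lambda)$, as announced. Finally, on $K$ we have $I\le\lambda^{0.45}$. Hence $\rho\to0$, and $u^{p-1}=Ve^v\to V$ uniformly on $K$.
\end{proof}

\section{Appendix}
Our first example shows that $F$ can have any smooth local behaviour.

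\begin{prop}\label{prescribe}
Let $0<\alpha<\beta<1$ and let $f$ be smooth and positive on $[0,1]$. For either boundary condition there is a smooth $V\ge0$, with compact support in $(0,1)$, such that $F/f$ is constant on $[\alpha,\beta]$.
\end{prop}
\begin{proof}
Let $z_\pm=-f'/(2f)\pm Mr^{1-n}f$. A direct computation shows that
$$W=z_\pm'+z_\pm^2+\frac{n-1}rz_\pm$$
is the same function for both signs. Take $M$ so large that $W>0$ on $[\alpha,\beta]$, $z_+(\alpha)>0$ and $-\beta^{n-1}z_-(\beta)>(\int_\beta^1t^{1-n}dt)^{-1}$. We set $V=W$ on $[\alpha,\beta]$ and extend it as follows.

The number $\alpha^{n-1}\xi'(\alpha)/\xi(\alpha)$ is the minimum of $\int_0^\alpha(\varphi'^2+V\varphi^2)r^{n-1}dr$ under the constraint $\varphi(\alpha)=1$. It is smaller than $\alpha^{n-1}z_+(\alpha)$ if $W$ is cut off close enough to $\alpha$. It grows continuously to $\infty$ as we add multiples of a smooth function which is positive exactly on $(\alpha/2,\alpha)$. So we can arrange that $\xi'/\xi=z_+$ at $\alpha$. The same argument on $(\beta,1)$, with $\varphi(1)=0$ in the Dirichlet case, gives $\zeta'/\zeta=z_-$ at $\beta$.

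By uniqueness for the Riccati equation, both equalities hold on $[\alpha,\beta]$. There $F'/F=-z_+-z_-=f'/f$.
\end{proof}

The second shows that the size of $p$ in our existence results must depend on $V$.

\begin{prop}
Let $n\ge3$ and $p\ge\frac{n+2}{n-2}$. There is a smooth $V\ge0$, $V\not\equiv0$, for which the Neumann problem has no radial solution.
\end{prop}
\begin{proof}
Take $V$ supported in $[1-\eps,1]$ with $\int_0^1r^{n-1}V\,dr=n$, and let $u$ be a positive radial solution of the equation. On $[0,1-\eps]$, $u$ coincides with a radial solution of $-\Delta u=u^p$, which is positive on all of $\R^n$ by Pohozaev's identity. For that solution $r^{n-2}u$ is nondecreasing and $-u'\ge ru^p/n$. So, at $r=1-\eps$, the function $Z=r^{n-1}u'/u$ lies in $[2-n,0]$, and $u\le C$ with $C$ independent of $\eps$. Now
$$Z'=r^{n-1}(V-u^{p-1})-r^{1-n}Z^2 .$$
Hence $Z\le n$ and $u\le C$ on $[1-\eps,1]$. As long as $Z\ge-n$ we then have $Z'\ge r^{n-1}V-C$. For small $\eps$ this gives $Z(1)\ge2-C\eps>0$, so $u'(1)\ne0$.
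\end{proof}

\end{document}
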